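# Sharp density conditions for interpolation in weighted Bergman spaces of the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Seip's upper density to sequences $\Lambda$ in the unit ball of $\mathbb C^n$ by counting points along analytic discs. For separated sequences and all $0<p\le\infty$, $\alpha>-1/p$, we prove that $D(\Lambda)<\alpha+\frac np$ is necessary, and $nD(\Lambda)<\min\{\alpha+\frac1p,\ \alpha+\frac np-\frac{n-1}2\}$ is sufficient, for interpolation in the weighted Bergman space $B^p_\alpha$. Both constants are optimal for every $n$, $p$ and $\alpha$. We also show that the pole sets of negative plurisubharmonic functions are always contained in $B^p_\alpha$ zero sets if and only if $\alpha+\frac np\ge\frac{n-1}2$.

## §0. Introduction.

For $0<p\le\infty$ and $\alpha>-1/p$, write $B^p_\alpha$ for the space of holomorphic functions $f$ on the unit ball $\mathbb B\subset\mathbb C^n$ with $(1-|z|^2)^\alpha f\in L^p$. At the endpoint, $B^p_{-1/p}$ stands for the Hardy space $H^p$. When $n=1$ and $\alpha>-1/p$, a sequence is $B^p_\alpha$-interpolating exactly when it is separated and its upper uniform density is less than $\alpha+1/p$. This is Seip's theorem ([Se], see also [JMT, §5]). Our subject is what becomes of it when $n>1$.

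The first results in the ball are due to Amar [Am] and Rochberg [Ro], who showed that sufficiently separated sequences are interpolating. Massaneda [Ma] studied the case $p=\infty$. Jevtić, Massaneda and Thomas [JMT] treated the whole scale: they proved stability, inclusions between the classes of interpolating sequences, and sufficient conditions in terms of sums of kernels. They also noticed that for sequences on a complex line the critical density is $\alpha+n/p$.

Density conditions were approached through $L^2$ estimates for $\bar\partial$ by Ohsawa [Oh] and by Berndtsson and Ortega-Cerdà [Be-Or]. Marco and Massaneda [Ma-Ma] gave a sufficient density condition in the ball which reduces to Seip's when $n=1$. See also [Ma-Th] for Fock spaces and [Fo-Va] for hypersurfaces. A basic difficulty is that Seip's sums, transcribed literally to the ball, give infinite density to many interpolating sequences.

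We use instead the density $D(\Lambda)$ obtained by taking the largest of Seip's sums along all analytic discs. Equivalently, it is the growth rate of the pluricomplex Green function with poles on $\Lambda$. Our main result is that, for separated $\Lambda$,

$$
D(\Lambda)<\frac1n\min\Big\{\alpha+\frac1p,\ \alpha+\frac np-\frac{n-1}2\Big\}
\ \Longrightarrow\ \Lambda\text{ is }B^p_\alpha\text{-interpolating}
\ \Longrightarrow\ D(\Lambda)<\alpha+\frac np ,
$$

*and that neither constant can be improved, for any value of $n$, $p$, $\alpha$.* For $n=1$ the two constants agree and we recover Seip's theorem. For $n>1$ this is not a characterization, and the optimality shows that none exists in terms of $D$.

The term $\frac{n-1}2$ has no counterpart in the disc. If $\alpha+n/p\le\frac{n-1}2$, there are separated sequences of arbitrarily small density that are sets of uniqueness for $B^p_\alpha$. For the unweighted Bergman spaces, for instance, small density forces interpolation if and only if $p<2n/(n-1)$.

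In §1 we define the density and fix notation. In §2 we pass from plurisubharmonic functions with poles to functions in $B^p_\alpha$ with zeros. The two implications above are proved in §3 (Theorem 3.2). The factor $n$ arises there as it does in Bombieri's theorem [Bo] and in Demailly's criterion involving Seshadri constants [De]. The main construction, a tree of mutually orthogonal discs, is in §4. It gives the optimality (Theorem 4.5). It also gives a separated pole set of a negative plurisubharmonic function on which no nonzero $H^p$ function vanishes, for any $p>2$ (Theorem 4.6). A one-variable lemma is proved in an appendix (§5).

## §1. Definitions and first properties.

**1.1. Notations.** We set $z\bar w=\sum z_j\bar w_j$ and

$$\delta(z)=1-|z|^2,\qquad \ell(z)=\log\frac1{\delta(z)},\qquad K_a(z)=\frac{\delta(a)}{1-z\bar a}.$$

We call $\ell(z)$ the *depth* of $z$, and use the same symbols in the disc $\mathbb D$. The set $\mathbb B_t=\{\ell<t\}$ is the ball of radius $r_t=(1-e^{-t})^{1/2}$. We write $M_p(f,t)$ for the $L^p$ mean of $f$ over its boundary. The measures $m$ on $\mathbb B$ and $\sigma$ on $\partial\mathbb B$ are normalized, and $d\tau=\delta^{-n-1}dm$ is the invariant measure.

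Let $\varphi_a$ be the involution exchanging $0$ and $a$. Put $d(z,w)=|\varphi_z(w)|$ and $E(z,r)=\{w:d(z,w)<r\}$. By [Ru, 2.2.2],

$$\ell(\varphi_a(w))=\ell(a)+\ell(w)+2\log|1-w\bar a|. \tag{1}$$

Hence $\ell\circ\varphi_a-\ell$ is pluriharmonic, and $d(z,w)\le1/4$ implies $|\ell(z)-\ell(w)|<1$.

A sequence is *$\rho$-separated* if its points are at mutual distance $d\ge\rho$, and *separated* if this holds for some $\rho>0$. Let $\mu$ be either $\tau$ or the counting measure of a $\rho$-separated sequence. Then

$$\sup_{z\in\mathbb B}\int\frac{\delta(z)^\varepsilon\,\delta(a)^q}{|1-z\bar a|^{q+\varepsilon}}\,d\mu(a)\le C(n,q,\varepsilon,\rho)\qquad(q>n,\ \varepsilon>0). \tag{2}$$

For $\tau$ this is [Ru, 1.4.10]. The discrete case follows by comparing with the integral over disjoint balls $E(a,\rho/2)$. Taking $\varepsilon=q$ shows that $\int\delta(\varphi_a(z))^q\,d\mu(a)$ is bounded for $q>n$.

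**Lemma 1.1.** *Let $\mu$ be as above, $\theta,\varepsilon>0$ and $N\ge2\theta+n$. For any function $c\ge0$ and any $z\in\mathbb B$,*

$$\int c(a)\Big(\frac{\delta(z)}{\delta(a)}\Big)^{\theta}|K_a(z)|^N\,d\mu(a)\le C\sup_a\,c(a)\,\delta(\varphi_a(z))^{\theta-\varepsilon}.$$

*Proof.* We have $\delta(\varphi_a(z))=|K_a(z)|^2\delta(z)/\delta(a)$. So the integrand is $c(a)\delta(\varphi_a(z))^{\theta-\varepsilon}$ times the integrand of (2) with $q=N-2\theta+\varepsilon$. ∎

**1.2. The interpolation problem.** For $\alpha>-1/p$ put

$$\|f\|_{p,\alpha}=\|\delta^\alpha f\|_{L^p(m)}=\|\delta^\theta f\|_{L^p(\tau)},\qquad\theta=\alpha+\frac{n+1}p .$$

Note that $\theta>n/p$. For $\alpha=-1/p$, $\|f\|_{p,\alpha}$ is the $H^p$ norm. For values $v=\{v_a\}_{a\in\Lambda}$ let $\|v\|_\theta$ be the $\ell^p$ norm of $\{\delta(a)^\theta v_a\}$.

*Definition.* We write $\Lambda\in Int(B^p_\alpha)$ if every $v$ with $\|v\|_\theta<\infty$ is the restriction of some $f\in B^p_\alpha$.

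We use the following facts from [JMT, 1.5–1.7], for $\alpha>-1/p$.

- On a separated sequence, $\|f|_\Lambda\|_\theta\le C\|f\|_{p,\alpha}$, where $C$ depends on $\Lambda$ only through the separation constant.
- An interpolating sequence is separated, and the interpolating function can be chosen with $\|f\|_{p,\alpha}\le M\|v\|_\theta$.
- Its images under automorphisms are interpolating, with the same $M$.

By successive corrections, $\Lambda$ is interpolating as soon as each $v$ admits an $f$ with

$$\|f\|_{p,\alpha}\le C\|v\|_\theta,\qquad\|f|_\Lambda-v\|_\theta\le\tfrac12\|v\|_\theta. \tag{3}$$

We call $\Lambda$ a *set of uniqueness* if no nonzero function of the space vanishes on it. Such a set is not interpolating: if $f$ vanishes on $\Lambda\setminus\{a\}$ and $f(a)=1$, then $(z_1-a_1)f$ is nonzero and vanishes on $\Lambda$.

**1.3. The density.** A plurisubharmonic (psh) function $u$ *has poles on* a set $Z$ if $u(z)\le\log|z-b|+O(1)$ near each $b\in Z$. For a discrete sequence $\Lambda$ and $a\in\mathbb B$, let

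$$\Lambda_{a,t}=\{b\in\varphi_a(\Lambda):|b|>\tfrac12,\ \ell(b)<t\},$$

$$\mathcal N(a,t)=-\sup\{u(0):\ u\le0\text{ is psh on }\mathbb B_t\text{ and has poles on }\Lambda_{a,t}\}.$$

*Definition.* The *upper density* of $\Lambda$ is

$$D(\Lambda)=\limsup_{t\to\infty}\ \sup_{a\in\mathbb B}\frac{\mathcal N(a,t)}t .$$

Thus $-\mathcal N(a,t)$ is the value at $0$ of a pluricomplex Green function. Its geometric meaning comes from the disc formula of Poletsky and Lárusson–Sigurdsson (see [La-Si]):

$$\mathcal N(a,t)=\sup\Big\{\sum_{x\in\phi^{-1}(\Lambda_{a,t})}\log\frac1{|x|}\ :\ \phi:\mathbb D\to\mathbb B_t\text{ holomorphic},\ \phi(0)=0\Big\}.$$

Our proofs do not need this formula. When $n=1$ we have $\mathcal N(a,t)=\sum_{b\in\Lambda_{a,t}}\log(r_t/|b|)$. For separated $\Lambda$ this sum has $O(e^t)$ terms, so it differs from $\sum\log(1/|b|)$ by $O(1)$, and $D$ is Seip's density.

## §2. Zero sets for $B^p_\alpha$.

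From now on let

$$\alpha_p=\max\Big\{-\frac1p,\ \frac{n-1}2-\frac np\Big\}.$$

The maximum is the first entry for $p\le2$ and the second for $p\ge2$. The sufficient condition of §0 reads $nD(\Lambda)<\alpha-\alpha_p$.

**Lemma 2.1.** *Let $u\le0$ be psh on $\mathbb B$, with poles on $Z$ and $u(0)>-\infty$. There is $F\in H^2$ with $F(0)=1$, $F|_Z=0$ and $\|F\|_{H^2}\le e^{-nu(0)}$.*

*Proof.* We use the optimal Ohsawa–Takegoshi theorem of Guan and Zhou [Gu-Zh, Theorem 2.2], for the subvariety $\{0\}$, with $\Psi=2n\log|z|$ and $c(t)=e^{-kt}$. In this case it says that for each $k\ge0$ there is a holomorphic $F_k$ with $F_k(0)=1$ and

$$(k+1)\int_{\mathbb B}|F_k|^2|z|^{2nk}e^{-2nu}\,dm\le e^{-2nu(0)}.$$

Since $e^{-2nu}$ is not integrable near any point of $Z$, $F_k$ vanishes on $Z$. Since $u\le0$ and integral means increase,

$$\big(1-r_t^{2n(k+1)}\big)M_2(F_k,t)^2\le e^{-2nu(0)}\qquad\text{for all }t .$$

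Take for $F$ a locally uniform limit of a subsequence. ∎

The next two lemmas reduce the size of a function without changing its zeros. As in Berndtsson's version [Be] of Jones's interpolation formula, they rest on the inequality

$$\operatorname{Re}\frac1{1-z\bar w}\ge\frac{\delta(z)}{2|1-z\bar w|^2}\qquad(|w|\le1). \tag{4}$$

**Lemma 2.2.** *Let $\alpha>-1/p$ and $f\in B^p_\alpha$. There is a zero-free holomorphic $h$ with $|h|\le1$, $h(0)\ge1/e$ and $|fh|\le C\|f\|_{p,\alpha}\,\delta^{-(\alpha+n/p)}$.*

*Proof.* We may assume $p<\infty$ and $\|f\|_{p,\alpha}=1$. Let $h=e^{-g}$, where

$$g(z)=\int_{\mathbb B}\frac{|f(w)|^p\delta(w)^{\alpha p}}{1-z\bar w}\,dm(w).$$

Then $g(0)=1$. By (4) and the sub-mean value inequality,

$$\operatorname{Re}g(z)\ge\frac c{\delta(z)}\int_{E(z,1/4)}|f|^p\delta^{\alpha p}\,dm\ge c'\big(\delta(z)^{\alpha+n/p}|f(z)|\big)^p .$$

It remains to note that $xe^{-c'x^p}$ is bounded for $x\ge0$. ∎

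**Lemma 2.3.** *Let $F\in H^2$ and $0<p\le\infty$. There is a zero-free holomorphic $h$ with $|h|\le1$, $h(0)\ge1/e$ and $\|Fh\|_{p,\alpha_p}\le C\|F\|_{H^2}$.*

*Proof.* For $p\le2$ take $h=1$. Let $p>2$ and $\|F\|_{H^2}=1$, and put $h=e^{-g}$ with

$$g(z)=\int_{\partial\mathbb B}\frac{|F(\zeta)|^2}{1-z\bar\zeta}\,d\sigma(\zeta).$$

By (4), the real part of the kernel is at least $c\,\delta(z)^{n-1}$ times the invariant Poisson kernel $\delta(z)^n|1-z\bar\zeta|^{-2n}$. Hence $\operatorname{Re}g\ge c\,\delta^{n-1}|F|^2$, and $|Fh|\le C\delta^{-(n-1)/2}$. This settles the cases $p=\infty$ and $n=1$.

Otherwise let $F^*$ be the radial maximal function of $F$. In polar coordinates,

$$\|Fh\|_{p,\alpha_p}^p\le C\int_{\partial\mathbb B}\int_0^\infty\min\{F^*,x^{-\frac{n-1}2}\}^p\,x^{\frac{p(n-1)}2-n}\,dx\,d\sigma=C'\int_{\partial\mathbb B}(F^*)^2\,d\sigma\le C''.$$

The inner integral converges because $p>2$ and $n\ge2$. ∎

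**Corollary 2.4.** *If a psh function $u\le0$ on $\mathbb B$, $u\not\equiv-\infty$, has poles on $Z$, then some nonzero function in $B^p_{\alpha_p}$ vanishes on $Z$.*

*Proof.* After an automorphism we may assume $u(0)>-\infty$. Apply Lemmas 2.1 and 2.3. ∎

## §3. Density conditions for $Int(B^p_\alpha)$.

To obtain a strict inequality in the necessary condition, we first show that interpolation is an open property of $\alpha$.

**Lemma 3.1.** *If $\alpha>-1/p$ and $\Lambda\in Int(B^p_\alpha)$, then $\Lambda\in Int(B^p_{\alpha-\varepsilon})$ for all small $\varepsilon>0$.*

*Proof.* Choose $\eta>0$ with $\theta-2\eta>n/p$, and an integer $N\ge3\theta+n$. Every $f\in B^p_\alpha$ is $O(\delta^{-\theta})$, so it satisfies the reproducing formula $f(z)=c_N\int f(a)K_a(z)^N\,d\tau(a)$ [Ru, 7.1]. For $0<\varepsilon\le\eta$ set

$$f_\varepsilon(z)=c_N\int f(a)\,\delta(a)^\varepsilon K_a(z)^N\,d\tau(a).$$

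With $X=\delta(z)/\delta(a)$ we have $|X^{-\varepsilon}-1|\le\frac\varepsilon\eta(X^\eta+X^{-\eta})$. Lemma 1.1, applied with the exponents $\theta\pm\eta$, gives

$$\delta(z)^\theta\,|\delta(z)^{-\varepsilon}f_\varepsilon(z)-f(z)|\le C\varepsilon f^\sharp(z),\qquad f^\sharp(z):=\sup_a\delta(a)^\theta|f(a)|\,\delta(\varphi_a(z))^{\theta-2\eta},$$

with $C$ independent of $\varepsilon$.

The norms of $f^\sharp$ in $L^p(\tau)$ and in $\ell^p(\Lambda)$ are at most $C\|f\|_{p,\alpha}$. This is clear for $p=\infty$. For $p<\infty$ it follows from (2), because the sub-mean value inequality gives

$$f^\sharp(z)^p\le C\int\delta(a)^{p\theta}|f(a)|^p\,\delta(\varphi_a(z))^{p(\theta-2\eta)}\,d\tau(a).$$

Now, given $v$, choose $f$ with $f(a)=\delta(a)^{-\varepsilon}v_a$ on $\Lambda$ and $\|f\|_{p,\alpha}\le M\|v\|_{\theta-\varepsilon}$. Then

$$\|f_\varepsilon\|_{p,\alpha-\varepsilon}\le CM\|v\|_{\theta-\varepsilon},\qquad\|f_\varepsilon|_\Lambda-v\|_{\theta-\varepsilon}\le CM\varepsilon\|v\|_{\theta-\varepsilon}.$$

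For small $\varepsilon$ this is (3). ∎

**Theorem 3.2.** *Let $n\ge1$, $0<p\le\infty$ and $\alpha>-1/p$.*

(a) *If $\Lambda\in Int(B^p_\alpha)$, then $\Lambda$ is separated and $D(\Lambda)<\alpha+\frac np$.*

(b) *If $\Lambda$ is separated and $nD(\Lambda)<\min\{\alpha+\frac1p,\ \alpha+\frac np-\frac{n-1}2\}$, then $\Lambda\in Int(B^p_\alpha)$.*

*Proof.* (a) By Lemma 3.1 it suffices to prove $D(\Lambda)\le\alpha+n/p$. Fix $a\in\mathbb B$. For $j=1,\dots,n$, prescribe at $b\in\varphi_a(\Lambda)$ the value $\bar b_j/|b|^2$ if $|b|>1/2$, and $0$ otherwise. These values are bounded by $2$, so by (2) their norm is bounded independently of $a$. Interpolate them by $g_j$ with $\|g_j\|_{p,\alpha}\le C$.

The function $f(w)=1-\sum w_jg_j(w)$ vanishes on every $\Lambda_{a,t}$, has $f(0)=1$, and has norm at most $C$. Take $h$ from Lemma 2.2. Then

$$\log|fh|-(\alpha+n/p)\,t-C'$$

is admissible in the definition of $\mathcal N(a,t)$. Hence $\mathcal N(a,t)\le(\alpha+n/p)t+C'+1$, uniformly in $a$.

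(b) Choose $\gamma>D(\Lambda)$, $\beta>\alpha_p$ and $0<\varepsilon<1$ such that

$$n\gamma<(1-\varepsilon)(\alpha-\varepsilon-\beta). \tag{5}$$

Let $t$ be large. The constants $C$ below depend neither on $t$ nor on $a$.

*Claim.* For each $a\in\Lambda$ there is a holomorphic $f_a$ with $f_a(0)=1$ and $\|f_a\|_{p,\beta}\le Ce^{n\gamma t}$, such that

$$\epsilon_t:=\sup_{a\in\Lambda}\big\|f_a|_{\varphi_a(\Lambda)\setminus\{0\}}\big\|_{\theta-\varepsilon}\longrightarrow0\qquad(t\to\infty).$$

Since $\mathcal N(a,t)<\gamma t$, Lemma 2.1, rescaled to $\mathbb B_t$, gives a function that equals $1$ at $0$ and vanishes on $\Lambda_{a,t}$. Multiply it by the factors $1-w\bar b/|b|^2$ for $b\in\varphi_a(\Lambda)$, $0<|b|\le1/2$. By separation, their number and size are bounded. We obtain $F$ with

$$F(0)=1,\qquad F=0\text{ on }\varphi_a(\Lambda)\cap\mathbb B_t\setminus\{0\},\qquad\|F\|_{H^2(\mathbb B_t)}\le Ce^{n\gamma t}.$$

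Let $P$ be the sum of the homogeneous terms of $F$ of degree at most $e^t$. By orthogonality, $\|P\|_{H^2(\mathbb B)}\le r_t^{-e^t}\|F\|_{H^2(\mathbb B_t)}\le Ce^{n\gamma t}$. If $\ell(w)\le(1-\varepsilon)t$, then $|w|/r_t\le x:=1-\frac14e^{-(1-\varepsilon)t}$, and so

$$|F(w)-P(w)|\le Ce^{n\gamma t}\sum_{j>e^t}\binom{j+n-1}{n-1}x^j\le Ce^{n\gamma t+nt}\exp(-e^{\varepsilon t}/8). \tag{6}$$

Apply Lemma 2.3 to $P$ and put $f_a=Ph/h(0)$. Then $f_a(0)=1$, $|f_a|\le e|P|$ and $\|f_a\|_{p,\beta}\le Ce^{n\gamma t}$.

By (6) and (2), the points of depth at most $(1-\varepsilon)t$ contribute $o(1)$ to $\epsilon_t$. The remaining points contribute at most

$$Ce^{-(1-\varepsilon)(\alpha-\varepsilon-\beta)t}\|f_a\|_{p,\beta},$$

because restriction is bounded on $B^p_\beta$. This tends to $0$ by (5), which proves the Claim.

We finish with an approximate extension, as in [JMT, §4]. Fix an integer $N\ge2\theta+n$. Given $v$, let

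$$f(z)=\sum_{a\in\Lambda}v_a\,f_a(\varphi_a(z))\,K_a(z)^N .$$

For fixed $t$ the functions $\delta^{\theta-\varepsilon}f_a$ are uniformly bounded, so by (2) the series converges locally uniformly. Lemma 1.1 gives

$$\delta(z)^\theta|f(z)|\le C\sup_a\ \delta(a)^\theta|v_a|\cdot\big(\delta^{\theta-\varepsilon}|f_a|\big)(\varphi_a(z)). \tag{7}$$

Bound the supremum by the $\ell^p$ norm in $a$ and use the invariance of $\tau$. This yields $\|f\|_{p,\alpha}\le Ce^{n\gamma t}\|v\|_\theta$.

At a point $b\in\Lambda$ the term $a=b$ equals $v_b$. So $\delta(b)^\theta|f(b)-v_b|$ obeys (7) with the supremum taken over $a\ne b$. Taking $\ell^p$ norms in $b$ gives $\|f|_\Lambda-v\|_\theta\le C\epsilon_t\|v\|_\theta$. Hence (3) holds once $t$ is large enough. ∎

## §4. Sharpness of the conditions.

Throughout this section $n\ge2$. We need sets that force holomorphic functions vanishing on them to grow at a rate $\kappa$, while a psh function with poles on them can grow at a smaller rate $\gamma$.

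The idea is as follows. On a disc, take nodes of density $\kappa$. Through each node pass an orthogonal disc, take nodes on it, and repeat a fixed number of times. Our set consists of the last nodes only. A holomorphic function that vanishes there and grows more slowly than the rate $\kappa$ must be small on the last discs, hence at the previous nodes, and so on back to the first disc.

A psh function, on the other hand, can have small fractional singularities along hyperplanes through the nodes. Each later disc lies in $n-1$ such hyperplanes, and their singularities lower the growth rate near that disc by half their total weight. This lets the weights increase from one generation to the next. We stop when $n$ of them add up to $1$, which produces a pole.

We begin with the one-variable ingredient, proved in §5.

**Lemma 4.1.** *Given $\kappa>0$, there are $\rho_0,C_0,C>0$ with the following property. For $0\le s\le t$ there exist a finite $\rho_0$-separated set $S\subset\mathbb D$ and a subharmonic function $\psi$ on $\mathbb D$ such that:*

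(a) *$s-C_0+2\le\ell(b)\le t+C_0-2$ for $b\in S$, and $\psi(x)=0$ when $\ell(x)\le s-C_0$.*

(b) *$\psi(x)\le\kappa\lambda(x)+\log d(x,S)+C$, where $\lambda(x)=\min\{(\ell(x)-s)_+,\,t-s\}$ and $d(x,\emptyset)=1$.*

(c) *If $g$ is holomorphic in $\mathbb D$ and $\ell(x)\le s-C_0$, then*

$$|g(x)|\le Ce^{-\kappa(t-s)}M_\infty(g,t+C_0)+C(1+t-s)\max_{b\in S}e^{-\kappa(\ell(b)-s)}|g(b)|.$$

*The constant $\rho_0$ can be kept fixed when $\kappa$ varies in a compact subset of $(0,\infty)$.*

Fix $\kappa>0$ and $\gamma\ge0$. Starting from numbers $\nu_{1-n},\dots,\nu_{-1}\ge0$, define weights by

$$\mu_l=\nu_{l-1}+\dots+\nu_{l-n+1},\qquad\kappa\nu_l=\gamma+\tfrac12\mu_l\qquad(l\ge0). \tag{8}$$

Omitting terms with zero coefficient, put

$$\omega_l(w)=\sum_{k=2}^n\nu_{l-n+k-1}\log|w_k|,\qquad\Omega(s)=\{w\in\mathbb B:\ell(w_1)>s-C_0\}.$$

**Lemma 4.2.** *Suppose that $\nu_J+\mu_J\ge1$ for some $J\ge0$, and let $0\le l\le J$. There is a constant $C$ with the following property. For all $C_0\le s\le t$ there exist a finite $\frac{\rho_0}2$-separated set $Z\subset\Omega(s)\cap\mathbb B_{t+C}$ and a psh function $u$ on $\mathbb B$, vanishing outside $\Omega(s)$, such that:*

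(a) *$u+\omega_l\le\gamma(t-s)-\frac12\mu_ls+C$ on $\Omega(s)$.*

(b) *$u+\omega_l$ has poles on $Z$.*

(c) *If $f$ is holomorphic in $\mathbb B$, $f|_Z=0$ and $\ell(x)\le s-C_0$, then*

$$|f(x,0,\dots,0)|\le C(1+t-s)^{J-l+1}e^{-\kappa(t-s)}M_\infty(f,t+C).$$

*Proof.* We use descending induction on $l$. No constant depends on $s$ or $t$. Take $S$ and $\psi$ from Lemma 4.1.

Since $|w_k|^2\le\delta(w_1)$ for $k\ge2$, we have $\omega_l(w)\le-\frac12\mu_l\,\ell(w_1)$. On $\Omega(s)$ we also have $\ell(w_1)\ge s+\lambda(w_1)-C_0$. So Lemma 4.1(b) and (8) give

$$\nu_l\psi(w_1)+\omega_l(w)\le\gamma\lambda(w_1)-\tfrac12\mu_ls+C\le\gamma(t-s)-\tfrac12\mu_ls+C\qquad\text{on }\Omega(s). \tag{9}$$

*Case $l=J$.* Let $Z=S\times\{0\}$ and $u(w)=\nu_J\psi(w_1)$. Then (a) is (9), and (c) is Lemma 4.1(c). Near $z\in Z$ we have $u+\omega_J\le(\nu_J+\mu_J)\log|w-z|+O(1)$, which gives (b).

*Case $l<J$.* Fix $s_0\ge C_0$ with $e^{(C_0-s_0)/2}\le\min\{1,\rho_0\}/4$, and let $S'=\{b\in S:\ell(b)\le t-s_0\}$. For $b\in S'$, let $Z_b$ and $u_b$ be given by the case $l+1$ with parameters $(s_0,\,t-\ell(b))$. Consider the automorphism

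$$\Phi_b(v)=\frac{\big(b-v_n,\ \delta(b)^{1/2}v_1,\ \dots,\ \delta(b)^{1/2}v_{n-1}\big)}{1-\bar bv_n},$$

which is $\varphi_{(b,0,\dots,0)}$ composed with a unitary map. Define

$$Z=\bigcup_{b\in S'}\Phi_b(Z_b),\qquad u(w)=\nu_l\psi(w_1)+\sum_{b\in S'}u_b(\Phi_b^{-1}(w)).$$

Let $\Omega_b=\Phi_b(\Omega(s_0))$. For $w=\Phi_b(v)\in\Omega_b$,

$$d(w_1,b)=|v_n|\le\delta(v_1)^{1/2}<\min\{1,\rho_0\}/4. \tag{10}$$

It follows that $\Omega_b\subset\Omega(s)$. Since $w\mapsto w_1$ does not increase $d$, different sets $\Omega_b$ are at distance at least $\rho_0/2$. Thus $Z$ is $\frac{\rho_0}2$-separated and $u$ vanishes outside $\Omega(s)$. By (1),

$$\ell(\Phi_b(v))\le\ell(b)+\ell(v)+\log4, \tag{11}$$

so $Z\subset\mathbb B_{t+C}$.

On $\Omega_b$, (10) and Lemma 4.1 give

$$\psi(w_1)\le\kappa(\ell(b)-s)+\log|v_n|+C,\qquad\log|w_k|\le-\tfrac12\ell(b)+\log|v_{k-1}|+C\quad(k\ge2).$$

Multiply these inequalities by their weights and add. We drop the nonpositive term containing $\log|v_1|$. The other logarithms add up to exactly $\omega_{l+1}(v)$. Using (8), we find

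$$(u+\omega_l)(w)\le\gamma(\ell(b)-s)-\tfrac12\mu_ls+(u_b+\omega_{l+1})(v)+C\qquad\text{on }\Omega_b .$$

This proves (b). It also proves (a) on $\Omega_b$, because $u_b+\omega_{l+1}\le\gamma(t-\ell(b))+C$ on $\Omega(s_0)$. Outside the sets $\Omega_b$, (a) is (9).

Finally, let $f|_Z=0$. For every $b\in S$,

$$|f(b,0,\dots,0)|\le C(1+t-s)^{J-l}e^{-\kappa(t-\ell(b))}M_\infty(f,t+C).$$

For $b\in S'$ this follows from (11) and the inductive statement (c), applied to $f\circ\Phi_b$ at $x=0$. For $b\notin S'$ it is trivial, since then $|t-\ell(b)|$ is bounded. Inserting this estimate in Lemma 4.1(c) gives (c). ∎

Next we plant such trees on many lines through the origin, so as to control a function on a whole sphere.

**Lemma 4.3.** *Let $\gamma>0$ and $0<\kappa<n\gamma+\frac{n-1}2$. There are $\rho,T_0>0$ with the following property. For all $T\ge T_0$ and $t\ge1$ there exist a finite $\rho$-separated set $Z\subset\{t+1<\ell<t+T-1\}$ and a psh function $u$ on $\mathbb B$ such that:*

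(a) *$u\le\gamma T$, $u=0$ on $\{\ell\le t\}$, and $u$ has poles on $Z$.*

(b) *$M_\infty(f,t)\le e^{-\kappa T}M_\infty(f,t+T)$ for every holomorphic $f$ vanishing on $Z$.*

*Proof.* The hypothesis survives a small decrease of $\gamma$ and a small increase of $\kappa$. So it suffices to obtain the bounds $\gamma T+o(T)$ and $e^{-\kappa T+o(T)}$, uniformly in $t$.

Start (8) with $\nu_{1-n}=\dots=\nu_{-1}=0$, so that $\omega_0=0$. By induction the $\nu_l$ increase to a limit $\nu\in(0,\infty]$. If $\nu$ is finite, then $(\kappa-\frac{n-1}2)\nu=\gamma$, and the hypothesis gives $\nu>1/n$. In either case $\nu_J+\mu_J\ge1$ for some $J$.

Let $L=\lceil T^{2/3}\rceil$. Apply Lemma 4.2 with $l=0$ and parameters $(s,\,t+T-C-1)$, where $s=t+3L$ and $C$ is the constant of that lemma. Consider the pseudometric $\Delta(\zeta,\zeta')=(1-|\zeta\bar\zeta'|^2)^{1/2}$ on $\partial\mathbb B$. Choose a maximal family $\{\zeta_i\}$ with mutual $\Delta$-distances at least $e^{-(t+2L)/2}$. For each $i$, move the tree and its function by a unitary map taking $(1,0,\dots,0)$ to $\zeta_i$. Let $Z$ be the union of the resulting sets and $u$ the sum of the resulting functions.

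In the $i$-th copy of $\Omega(s)$, both $\delta(z)$ and $\Delta(z/|z|,\zeta_i)^2$ are less than $e^{C_0-t-3L}$. For $z,z'$ in different copies and $T$ large, it follows that

$$|1-z\bar z'|\ge\tfrac12\Delta(z/|z|,z'/|z'|)^2\ge\tfrac18e^{-t-2L}.$$

Hence $1-d(z,z')^2\le Ce^{-2L}$. So the copies are disjoint, $Z$ is uniformly separated, and $u\le\gamma T+C$. This gives (a).

Let $f|_Z=0$, and let $\Sigma$ be the maximum of $|f|$ over the points of depth at most $t+L$ on the lines $\mathbb C\zeta_i$. By Lemma 4.2(c),

$$\Sigma\le CT^{J+1}e^{-\kappa(T-3L)}M_\infty(f,t+T).$$

Suppose that $\ell(z)=y\in[t,t+L]$. By maximality, one of the lines contains a point $z'$ with $|z'|=|z|$ and

$$0<1-z\bar z'\le\delta(z)+e^{-t-2L}\le(1+e^{-L})\delta(z).$$

Then $d(z,z')^2\le2e^{-L}$. The Schwarz lemma on $E(z,1/4)\subset\mathbb B_{y+1}$ now gives

$$M_\infty(f,y)\le\Sigma+Ce^{-L/2}M_\infty(f,y+1).$$

Iterating $L$ times, we get

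$$M_\infty(f,t)\le2\Sigma+(Ce^{-L/2})^LM_\infty(f,t+T).$$

Since $L/T\to0$ and $L^2/T\to\infty$, this proves (b). ∎

We shall stack these sets in consecutive shells. The density involves a supremum over all base points, including those where the functions $u$ equal $-\infty$. The next lemma takes care of this.

**Lemma 4.4.** *Let $R,M>0$, and let $\Lambda=\bigcup_{j\ge1}Z_j$ be separated, with $Z_j\subset\{jR<\ell<(j+1)R\}$. Suppose that $u_j\le M$ is psh on $\mathbb B$, vanishes on $\{\ell\le jR\}$, and has poles on $Z_j$. Then $D(\Lambda)\le M/R$.*

*Proof.* Choose $r\le1/4$ such that the balls $E(b,r)$, $b\in\Lambda$, are disjoint. Let $\chi\ge0$ be smooth, equal to $1$ near $0$ and supported in $E(0,r)$. Put $V(w)=\chi(w)\log|w|$. Then $V+A_0\ell$ is psh for some $A_0$.

Fix $a\in\mathbb B$, and let

$$Z_j'=\{b\in Z_j:d(a,b)>\tfrac12\},\qquad V_j=\sum_{b\in Z'_j}V\circ\varphi_b .$$

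Then $V_j\le0$, $V_j(a)=0$, and $dd^cV_j\ge-A_0\,dd^c\ell$ by (1).

Let $x_j=e^{((j+1)R-\ell)/2}$. From $d\ell\wedge d^c\ell\le dd^c\ell$ we get $dd^c(-x_j)\ge\frac14x_j\,dd^c\ell$. Moreover $x_j\ge e^{-1/2}$ on the support of $V_j$. So there is $A\ge M$, independent of $a$ and $j$, such that $V_j-Ax_j$ is psh. Put

$$W_j=\max\{u_j,\ M+V_j-Ax_j\}.$$

This function is psh, is at most $M$, vanishes on $\{\ell\le jR\}$, and has poles on $Z'_j$.

The locally finite sum $U=\sum_jW_j-\frac MR\ell$ therefore satisfies $U\le0$ and

$$U(a)\ge\sum_{j:\,jR<\ell(a)}\big(M-Ax_j(a)\big)-\frac MR\,\ell(a)\ge-C,$$

with $C$ independent of $a$. By (1), the function $U\circ\varphi_a+\frac MR(\ell-t)$ is psh. It is nonpositive on $\mathbb B_t$ and has poles on $\Lambda_{a,t}$. Hence $\mathcal N(a,t)\le\frac MRt+C$. ∎

We can now prove that both constants of Theorem 3.2 are optimal.

**Theorem 4.5.** *Let $n\ge2$, $0<p\le\infty$, $\alpha>-1/p$ and $\gamma>0$.*

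(a) *If $\gamma<\alpha+\frac np$, there is $\Lambda\in Int(B^p_\alpha)$ with $D(\Lambda)=\gamma$.*

(b) *If $n\gamma>\min\{\alpha+\frac1p,\ \alpha+\frac np-\frac{n-1}2\}$, there is a separated $\Lambda$ with $D(\Lambda)\le\gamma$ which is a set of uniqueness for $B^p_\alpha$. In particular $\Lambda\notin Int(B^p_\alpha)$.*

*Proof.* (a) Take a separated sequence of Seip density $\gamma$ in the disc [Se], and regard it as a sequence $\Lambda\subset\mathbb D\times\{0\}$. By [JMT, Lemmas 1.8 and 5.1], it belongs to $Int(B^q_\beta)$, where $\beta>-1/q$, exactly when $\gamma<\beta+n/q$. In particular $\Lambda\in Int(B^p_\alpha)$. Theorem 3.2(a) with $q=\infty$ gives $D(\Lambda)\le\gamma$. Restricting psh functions to the disc gives $D(\Lambda)\ge\gamma$.

(b) *Case $n\gamma>\alpha+\frac np-\frac{n-1}2$.* Choose $\kappa$ with $\alpha+\frac np<\kappa<n\gamma+\frac{n-1}2$, and fix a large $T$. Let $Z_j$ be the set of Lemma 4.3 for $t=jT$, and let $\Lambda=\bigcup_{j\ge1}Z_j$. Points of different $Z_j$ differ in depth by more than $2$, so $\Lambda$ is separated. Lemma 4.4 gives $D(\Lambda)\le\gamma$.

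Suppose that $f\in B^p_\alpha$ vanishes on $\Lambda$, and take $h$ from Lemma 2.2. Iterating Lemma 4.3(b),

$$M_\infty(fh,T)\le e^{-\kappa jT}M_\infty(fh,(j+1)T)\le Ce^{(\alpha+n/p-\kappa)jT}\longrightarrow0 .$$

Hence $f\equiv0$.

*Case $n\gamma>\alpha+\frac1p$.* We may assume $p<2$, since otherwise the first case applies. This time we use thin shells with a high rate of growth, placed far apart. Choose $A\ge2$ so large that

$$\eta:=n\gamma-\frac n{pA}-\Big(\alpha+\frac1p\Big)>0 .$$

Apply Lemma 4.3 with $A\gamma$ in place of $\gamma$ and with $\kappa=nA\gamma$. Let $R=AT$, let $Z_j$ be the set obtained for $t=jR$, and put $\Lambda=\bigcup Z_j$. As before $\Lambda$ is separated, and $D(\Lambda)\le A\gamma T/R=\gamma$.

Suppose that $f\in B^p_\alpha$ vanishes on $\Lambda$. Let $t=jR$, and fix an integer $N>n/p$. For $\ell(a)=t$, the function $fK_a^N$ also vanishes on $Z_j$. Use Lemma 4.3(b), and then the pointwise estimate for $H^p(\mathbb B_{t+T+1})$ [Ru, 7.2.5]:

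$$|f(a)|^p\le e^{-p\kappa T}M_\infty(fK_a^N,t+T)^p\le Ce^{-p\kappa T}e^{n(t+T)}M_p(fK_a^N,t+T+1)^p .$$

Now average over the sphere $\ell(a)=t$. By [Ru, 1.4.10], the average of $|K_a(z)|^{Np}$ is at most $Ce^{-nt}$ for every $z$. Since $T+1\le R$, we obtain

$$M_p(f,jR)\le C_1e^{-\kappa T+nT/p}M_p(f,(j+1)R)=C_1e^{-\eta R}\,e^{-(\alpha+1/p)R}M_p(f,(j+1)R).$$

Here $C_1$ does not depend on $T$, so we may choose $T$ with $C_1e^{-\eta R}\le\frac12$. Because integral means increase, $M_p(f,y)\le C\|f\|_{p,\alpha}e^{(\alpha+1/p)y}$. Iteration gives $M_p(f,R)\le C2^{-j}$ for all $j$, so $f\equiv0$. ∎

**Remark.** Theorems 3.2 and 4.5 determine both critical constants. For $n\ge2$ they leave open whether the equality $nD(\Lambda)=\alpha-\alpha_p$ is sufficient, and whether $D(\Lambda)=0$ is sufficient when $\alpha\le\alpha_p$.

The same trees, with $\gamma=0$, show that Corollary 2.4 is sharp. Here the Hardy spaces are included.

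**Theorem 4.6.** *Let $n\ge2$. There is a separated sequence $\Lambda$ with the following two properties.*

(a) *Some psh function $U\le0$ on $\mathbb B$, $U\not\equiv-\infty$, has poles on $\Lambda$.*

(b) *$\Lambda$ is a set of uniqueness for every $B^p_\alpha$ with $\alpha\ge-\frac1p$ and $\alpha+\frac np<\frac{n-1}2$.*

*Consequently, every sequence with property (a) lies in the zero set of a nonzero $B^p_\alpha$ function if and only if $\alpha+\frac np\ge\frac{n-1}2$. For $H^p$ this means $p\le2$.*

*Proof.* Choose numbers $\kappa_i\in[\frac{n-1}4,\frac{n-1}2)$ tending to $\frac{n-1}2$, and a dense sequence $\{\zeta_i\}$ in $\partial\mathbb B$. For each $i$, use (8) with $\kappa=\kappa_i$, $\gamma=0$ and $\nu_{1-n}=\dots=\nu_{-1}=2^{-i}$. Each new weight is $\frac{n-1}{2\kappa_i}>1$ times the mean of the previous $n-1$ weights. So $\nu_l\to\infty$, and Lemma 4.2 applies with $l=0$ and some constants $J_i$, $C_i$, $C_{0,i}$.

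We choose the parameters $(s_i,t_i)$ successively. First take $s_i$ so large that $\frac12\mu_0s_i\ge C_i$, that $s_i-C_{0,i}\ge1$, and that $s_i-C_{0,i}$ exceeds by $2$ the depths of all earlier points. Then take $t_i$ so large that

$$C_i(1+t_i-s_i)^{J_i+1}e^{-\kappa_i(t_i-s_i)}\,e^{(\kappa_i-1/i)(t_i+C_i)}\le1/i. \tag{12}$$

Move the set $Z$ and the function $u+\omega_0$ by a unitary map taking $(1,0,\dots,0)$ to $\zeta_i$. Call the results $Z_i$ and $U_i$. The union $\Lambda=\bigcup Z_i$ is separated, by the last assertion of Lemma 4.1.

We have $U_i\le0$ on $\mathbb B$. Indeed, Lemma 4.2(a) gives this on $\Omega(s_i)$, and elsewhere $u=0$ and $\omega_0\le0$. Since $u=0$ on $\mathbb B_1$, we also have $\int_{\mathbb B_1}U_i\,dm=-c\,2^{-i}$. Hence $U=\sum U_i$ satisfies (a).

For (b), we may increase $\alpha$ slightly and assume $\alpha>-1/p$. Let $f\in B^p_\alpha$ vanish on $\Lambda$, and take $h$ from Lemma 2.2. For large $i$ we have $\alpha+n/p\le\kappa_i-1/i$. So Lemma 4.2(c) and (12) give $|fh|(x\zeta_i)\le C/i$ whenever $\ell(x)\le1$. Every tail of $\{\zeta_i\}$ is dense, and therefore $f\equiv0$.

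The last assertion follows from (b) and Corollary 2.4. ∎

**Remark.** Let $p>2n/(n-1)$ and let $U$ be as in Theorem 4.6. A holomorphic $f$ with $\int|f|^pe^{-2nU}dm<\infty$ belongs to $B^p_0$ and vanishes on $\Lambda$, so $f\equiv0$. Thus the Hörmander–Bombieri existence theorem has no $L^p$ version for these exponents, even on the ball.

## §5. Appendix.

*Proof of Lemma 4.1.* We use a Blaschke variant of the lacunary products of Horowitz [Ho]. Let

$$Q=\prod_{j:\ e^s\le2^j<e^t}Q_j,\qquad Q_j(x)=\frac{1-2^\kappa x^{2^j}}{1-2^{-\kappa}x^{2^j}},$$

and let $S$ be the zero set of $Q$. The zeros of $Q_j$ are $2^j$ equally spaced points on the circle $|x|^{2^j}=2^{-\kappa}$, at depth $j\log2+O(1)$. So $S$ is separated, with a constant that is locally uniform in $\kappa$, and the first part of (a) holds for large $C_0$.

Write $y=\log(1/|x|)$. When $2^jy$ is small, $\log|Q_j(x)|=\kappa\log2+O(2^jy)$. When $2^jy$ is large, $\log|Q_j(x)|=O(e^{-2^jy})$. In both cases $x$ stays away from the zeros of $Q_j$. For the boundedly many remaining $j$, $|Q_j(x)|$ is comparable to the distance $d$ from $x$ to the zeros of $Q_j$. The number of factors with $2^jy\le1$ is $\lambda(x)/\log2+O(1)$. Multiplying, and using that $S$ is separated, we get

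$$|Q(x)|\asymp e^{\kappa\lambda(x)}\,d(x,S),\qquad\delta(b)|Q'(b)|\asymp e^{\kappa(\ell(b)-s)}\quad(b\in S). \tag{13}$$

There is also $A=A(\kappa)$ such that $\big|\log|Q|\big|\le1$ where $e^sy\ge A$.

Put $\psi_0=\log|Q|+A+2+e^s\log|x|$. Define $\psi=\psi_0$ where $e^sy\le A$, and $\psi=\max\{\psi_0,0\}$ where $e^sy\ge A$. Since $\psi_0\ge1$ on the dividing circle, $\psi$ is subharmonic. It vanishes where $e^sy\ge A+3$, and $\psi=\log|Q|+O(1)$ everywhere. This proves (a), after increasing $C_0$, and (b).

For (c), integrate

$$\frac{g(\xi)}{Q(\xi)}\cdot\frac{\delta(x)}{(\xi-x)(1-\bar x\xi)}$$

over the circle $\ell(\xi)=t+C_0$. The residue at $x$ is $g(x)/Q(x)$, and $|Q(x)|\le C$. On the circle and on $S$, the distance to $x$ is bounded below, so the second factor is at most $C\delta(x)|1-\bar x\xi|^{-2}$ in modulus.

By (13), the integral is at most $Ce^{-\kappa(t-s)}M_\infty(g,t+C_0)$, and the residue at $b\in S$ is at most

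$$Ce^{-\kappa(\ell(b)-s)}|g(b)|\,\frac{\delta(b)\delta(x)}{|1-\bar xb|^2}.$$

The last fraction has a bounded sum over the zeros of any one $Q_j$, by comparison with a Poisson integral. There are $O(1+t-s)$ factors $Q_j$, and (c) follows. ∎
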